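\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\vec}[1]{{\bf #1}}
\newcommand{\aleq}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\am}{\mathfrak{a}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\app}{\mathrm{app}}\newcommand{\low}{\mathrm{low}}

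\title[Non-uniqueness for half-wave maps]{On non-uniqueness for half-wave maps in dimension $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every $d\ge3$ and every $s$ below the scaling exponent $d/2$ we construct arbitrarily small initial data from which the half-wave map equation has a continuum of energy conserving solutions in $C_tH^s$. The time exponent in the uniqueness class of Eyeson, Reyes Farina and Schikorra cannot be lowered.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main result}
A half-wave map is a solution $\vec u:\R^d\times[0,T]\to\S^2\subset\R^3$ of
\begin{equation}\label{eq:hwm}
\partial_t\vec u=\vec u\wedge|\nabla|\vec u ,
\end{equation}
where $\wedge$ is the cross product and $|\nabla|=(-\Delta)^{1/2}$. This is a continuum model for spin systems of Calogero--Moser type, see \cite{LS18}. Its energy is $\frac12\||\nabla|^{1/2}\vec u\|_{L^2}^2$ and its scaling preserves $\dot H^{d/2}$. The energy is thus critical for $d=1$, where integrability has led to a global flow on the energy space \cite{GL26,TT26}, and supercritical for $d\ge2$.

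In higher dimensions the existing theory starts at the scaling regularity. Krieger and Sire \cite{KS18} related \eqref{eq:hwm} to wave maps. This led to global solutions for small critical data if $d\ge4$ \cite{KS18,KK21,Liu21,RFS24}, and under additional angular regularity if $d=3$ \cite{Mar24}. Uniqueness was taken up by Eyeson, Reyes Farina and Schikorra \cite{ERS22}. Building on Shatah and Struwe \cite{SS02}, they showed for $d\ge3$ and $1<\alpha<d+\frac12$ that smooth solutions are determined by their data under the bound
\begin{equation}\label{eq:class}
\||\nabla|^\alpha\vec u\|_{L^p_tL_x^{(\frac{2d}{2\alpha-1},2)}(\R^d\times(0,T))}<\infty
\end{equation}
with $p=2$. That is a Strichartz norm at the level of $\dot H^{d/2}$, far above the conserved energy. We show that uniqueness fails at every lower level, and in particular for solutions of finite and constant energy.

\begin{theorem}[Non-uniqueness]\label{th:main}
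Let $d\ge3$, $Q\in\S^2$, $s\in[1,\frac d2)$, $p\in[1,2)$ and $\alpha\in(1,\frac54)$. There is a continuous map $\vec u_0:\R^d\to\S^2$, smooth away from the origin, with $\vec u_0-Q$ compactly supported and as small as we wish in $H^s\cap L^\infty$, such that the following holds. For some $T>0$ there are pairwise distinct solutions $\vec u^\sigma$, $\sigma\in[0,1]$, of \eqref{eq:hwm} on $[0,T]$ with $\vec u^\sigma(0)=\vec u_0$, and
\begin{enumerate}
\item $\vec u^\sigma-Q\in C([0,T];H^s\cap L^\infty)\cap C^1([0,T];L^2)$, and the energy of $\vec u^\sigma$ is constant;
\item $\vec u^\sigma$ satisfies \eqref{eq:class};
\item $\|\langle\vec u^\sigma,|\nabla|\vec u^\sigma\rangle(t)\|_{L^\infty}\le C/t$.
\end{enumerate}
\end{theorem}

The next statement shows that (2) and (3) are borderline also among non-smooth solutions.

\begin{proposition}\label{pr:uniq}
Two solutions $\vec u,\vec v\in Q+C([0,T];H^1)$ of \eqref{eq:hwm} with the same initial data coincide if $\langle\vec u,|\nabla|\vec u\rangle$ and $\langle\vec v,|\nabla|\vec v\rangle$ belong to $L^1_tL^\infty_x$. This is the case if both satisfy \eqref{eq:class} with $p=2$.
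\end{proposition}

We are not aware of an earlier example of non-uniqueness for \eqref{eq:hwm}. For wave maps, examples come from self-similar solutions \cite{ST94} and from singular harmonic maps \cite{Wid13}, the latter in the spirit of Coron \cite{Cor90}. For other dispersive equations there are non-unique generalized solutions of very low regularity, e.g.\ \cite{Chr05,QZ26}. Our solutions are continuous, stay close to a constant, and solve the equation almost everywhere. We do not treat $d=2$ or $s=d/2$.

The datum consists of pairs of wave packets, the \emph{pumps}. The $j$-th pair starts at distance $r_j\to0$ from the origin, has frequency $r_j^{-1-\eps}$, and crosses at a time comparable to $r_j$. If a weak third wave, the \emph{signal}, is present at the crossing, a four-wave resonance turns it into a stronger wave aimed at the next crossing. In $\vec u^0$ there is no signal. In the other solutions a signal emerges from the origin and grows like a power of $t$.

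Deriving non-uniqueness from an instability in similarity variables goes back to Jia and \v Sver\'ak \cite{JS15} and Vishik \cite{Vis18}, see also \cite{ABC22}. Perturbations are passed down from infinitely high frequencies in \cite{Chr05,CP25,HQSZ26}, and chains of four-wave resonances appear in \cite{CKSTT}. We use geometric optics to high order as in \cite{JMR95,Gre00}. Three difficulties remain.
\begin{itemize}
\item Used pumps must disperse, so we need exact resonances between diverging waves. They come from a pseudo-conformal transformation.
\item Large pumps are felt at the origin through $|\nabla|$. Equivariance of high order suppresses this.
\item Used pumps keep the solution below the scaling regularity for all times. We control them by vector fields \cite{Kla85} and by the energy flux through light cones, cf.\ \cite{Ali01}.
\end{itemize}

\subsection*{Outline}
Section~\ref{s:prelim} reduces \eqref{eq:hwm} to a scalar equation and estimates its nonlinearity. In Section~\ref{s:network} we arrange the waves in space-time, and in Section~\ref{s:gain} we show that the signal is amplified. The main part of the proof is the construction of approximate solutions, Theorem~\ref{th:app}, in Section~\ref{s:app}. They are corrected to exact solutions in Section~\ref{s:proof}. Proposition~\ref{pr:uniq} is proved in Section~\ref{s:uniq}.

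\section{Preliminaries: stereographic projection, Leibniz rule and vector fields}\label{s:prelim}
Throughout $d\ge3$ and $0<t\le1$. After a rotation, $Q=(0,0,-1)$. We write $A\aleq B$ for $A\le CB$, and $A\approx B$ if also $B\aleq A$. Put $D=|\nabla|$ and $\delta_hf=f(\cdot+h)-f$, so that $Df=-\mathrm{p.v.}\int K(h)\delta_hf\,dh$ with $K(h)=c_d|h|^{-d-1}$.

Let $\eta\in(0,\frac1{100})$; it is chosen in Section~\ref{s:proof}. Fix an integer $k>d(d+2)/\eta$ and set
\[
\beta=1-3\eta,\qquad \eps=\frac{\eta}{10(k+d)},\qquad
s_i=\begin{cases}\frac d2-\eta-\frac{i\eta}{2k},&0\le i\le k,\\ 0,&k<i\le2k.\end{cases}
\]

\subsection{A scalar equation}
Define
\begin{equation}\label{eq:H}
\begin{split}
H(a,b,c)&=aD(bc)+bD(ac)-ab\,Dc-D(abc)\\
&=\int K(h)\,\delta_ha\,\delta_hb\;c(\cdot+h)\,dh .
\end{split}
\end{equation}
Up to sign, $H(a,b):=H(a,b,1)$ is the Leibniz rule operator of \cite{ERS22}. We have
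\begin{equation}\label{eq:Hsplit}
H(a,b,c)=c\,H(a,b)+\int K(h)\,\delta_ha\,\delta_hb\,\delta_hc\,dh .
\end{equation}
Calder\'on's commutator estimate $\|[D,a]b\|_{L^2}\aleq\|\nabla a\|_{L^\infty}\|b\|_{L^2}$ \cite{Cal65} and the identity $H(a,b)=bDa-[D,a]b$ give
\begin{equation}\label{eq:cal}
\|H(a,b)\|_{L^2}\aleq\|a\|_{L^\infty}^{1/2}\|\nabla^2a\|_{L^\infty}^{1/2}\|b\|_{L^2}.
\end{equation}
The following reduction is used for fractional Schr\"odinger maps in \cite{Dug25}.

\begin{lemma}\label{la:stereo}
Let $z\in C_t(H^1\cap L^\infty)$ and $g(z)=\bar z/(1+|z|^2)$. The map $\vec u=(2z,|z|^2-1)/(1+|z|^2)\in\C\times\R$ solves \eqref{eq:hwm} if and only if
\begin{equation}\label{eq:z}
Pz=\cN(z),\qquad P:=i\partial_t-D,\qquad \cN(z):=H(z,z,g(z)).
\end{equation}
\end{lemma}
\begin{proof}
For $\vec b=(b,b_3)\in\C\times\R$, the equation $\partial_t\vec u=\vec u\wedge\vec b$ reads $i\partial_tz=\frac12b+b_3z-\frac12\bar bz^2$. For $\vec b=D\vec u$ we have $b=2D(z-z^2g)$, $\bar b=2Dg$ and $b_3=2D(zg)$.
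\end{proof}

\subsection{Vector fields}
We write $\Gamma$ for any of $S=t\partial_t+x\cdot\nabla$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$, and $\Gamma^I$ for a product of $|I|$ of them. The rotations commute with $P$, and $PS=(S+1)P$. Each $\Gamma$ obeys the Leibniz rule on $H(a,b,c)$, up to a multiple of $H(a,b,c)$.

Let $\tilde S=x\cdot\nabla-itD$ and $L=t\nabla-ixD$, and let $R_j$ have the symbol $\xi_j/|\xi|$. One checks, the second identity on the Fourier side, that
\begin{equation}\label{eq:vf}
\begin{gathered}
\tilde S=S+itP,\qquad L_j=-R_j(\tilde S+d-1)+\sum_iR_i\Omega_{ij},\\
x\cdot L-t\tilde S=i(t^2-|x|^2)D .
\end{gathered}
\end{equation}
By $f_\lambda$, $\lambda=1,2,4,\dots$, we denote the inhomogeneous Littlewood--Paley pieces of $f$.

\begin{lemma}\label{la:KS}
With $s'=\frac d2-2\eta$ we have at each time
\[
\|f\|_{C^\beta}\aleq t^{-d}\Big(\|\tilde Sf\|_{H^{s'}}+\sum_{|I|\le d}\|\Omega^If\|_{H^{s'}}\Big).
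\]
\end{lemma}
\begin{proof}
Normalize the bracket to be $1$ and let $\lambda\ge2$. For $|x|\le t/2$, \eqref{eq:vf} and Bernstein's inequality give $|Df_\lambda|\aleq t^{-1}\lambda^{d/2-s'}$. For $|x|\ge t/2$ we apply
\[
|F(x)|^2\aleq|x|^{1-d}\sum_{|I|\le d}\|\Omega^IF\|_{L^2}\|\nabla\Omega^IF\|_{L^2}
\]
to $F=Df_\lambda$, and find $|Df_\lambda|\aleq t^{-d}\lambda^{3/2-s'}$. As $d\ge3$, it follows that $\|f_\lambda\|_{L^\infty}\aleq t^{-d}\lambda^{-1+2\eta}$.
\end{proof}

\subsection{Leibniz rule estimates}
Here all time norms are taken on $[\tau/2,\tau]$, $\tau\le1$. Set
\begin{align*}
\|a\|_{\cW^s}&=\|a\|_{L^\infty H^s}+\|Pa\|_{L^2H^s},\\
\|a\|_{\cG}&=\sum_{|I|\le1}\|\Gamma^Ia\|_{L^\infty C^\beta}+\|Pa\|_{L^\infty C^{1/2}},\\
\|a\|_{\cX_\tau}&=\sum_{|I|\le2k}\|\Gamma^Ia\|_{\cW^{s_{|I|}}}+\sum_{|I|\le k}\|\Gamma^Ia\|_{\cG},\\
\|c\|_{\cY_\tau}&=\sum_{|I|\le2k}\|\Gamma^Ic\|_{L^\infty H^{s_{|I|}}}+\sum_{|I|\le k}\|\Gamma^Ic\|_{L^\infty C^\beta},\\
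\|F\|_{\cZ'_\tau}&=\sum_{|I|\le k}\|\Gamma^IF\|_{L^\infty C^{1/2}},\qquad
\|F\|_{\cZ_\tau}=\sum_{|I|\le2k}\|\Gamma^IF\|_{L^2H^{s_{|I|}}}+\|F\|_{\cZ'_\tau}.
\end{align*}
When $\Gamma^I$, $|I|\le2k$, is distributed over a product, at most one factor receives more than $k$ fields. Hence $\cY_\tau$ is an algebra. Moser's inequality also gives $\|G(z)\|_{\cY_\tau}\aleq(1+\|z\|_{\cY_\tau})^{C}\|z\|_{\cY_\tau}$ for smooth $G$ with $G(0)=0$ and bounded $z$, where $C=C(d,k)$.

The next estimate would be easy for Lipschitz factors. We will have slightly less.

\begin{lemma}\label{la:bil}
We have $\|H(a,b)\|_{L^2L^2}\aleq\tau^{-1}\|a\|_\cG\|b\|_{\cW^0}$, and for $s>0$
\[
\|H(a,b)\|_{L^2H^s}\aleq\tau^{-1}\big(\|a\|_\cG\|b\|_{\cW^s}+\|b\|_\cG\|a\|_{\cW^s}\big).
\]
\end{lemma}
\begin{proof}
It suffices to show, for $\|a\|_\cG=1$ and all $\lambda,\lambda'$,
\begin{equation}\label{eq:dyadic}
\|H(a_\lambda,b_{\lambda'})\|_{L^2L^2}\aleq\tau^{-1}\lambda^{-1/8}\|b_{\lambda'}\|_{\cW^0}.
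\end{equation}
Indeed, $\cW^s$ is equivalent to a Hilbert norm, so the $\|b_{\lambda'}\|_{\cW^0}$ are square summable. The first estimate follows by almost orthogonality for $\lambda'\gg\lambda$. For the second, use \eqref{eq:dyadic} with the lower frequency in the first slot.

For $\lambda=1$, \eqref{eq:dyadic} follows from \eqref{eq:cal}. Let $\lambda\ge2$, $a^h=e^{-hD}a_\lambda$ and $b^h=e^{-hD}b_{\lambda'}$. Comparing symbols,
\[
H(a_\lambda,b_{\lambda'})=2\int_0^\infty e^{-hD}\big(Da^hDb^h+\nabla a^h\cdot\nabla b^h\big)\,dh .
\]
With $\partial_r=\frac{x}{|x|}\cdot\nabla$ we have
\begin{multline*}
t\,(Da^hDb^h+\nabla a^h\cdot\nabla b^h)\\
=La^h\cdot\nabla b^h+i(|x|-t)Da^h\,\partial_rb^h+t\,Da^h\,(D+i\partial_r)b^h .
\end{multline*}
By \eqref{eq:vf},
\[
|La^h|+|\tilde Sa^h|\aleq e^{-ch\lambda}\lambda^{-1/2},\qquad
|Da^h|\aleq e^{-ch\lambda}\min\Big\{\lambda^{1-\beta},\frac{\lambda^{-1/2}}{|t-|x||}\Big\}.
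\]
So the first two terms are $O(e^{-ch\lambda}\lambda^{-1/2}|\nabla b^h|)$.

If $Pb=0$, then $\Box b=0$ and $|(D+i\partial_r)b|=|(\partial_t+\partial_r)b|$. The energy flux identity and Duhamel's formula therefore give
\[
\sup_{c\in\R}\int_{\tau/2}^\tau\int_{|x|=t+c}|(D+i\partial_r)b^h|^2\,dS\,dt\aleq\|\nabla b^h\|_{\cW^0}^2 .
\]
Since $\int\min\{\lambda^{1-\beta},\lambda^{-1/2}/|c|\}^2dc\aleq\lambda^{1/2-\beta}$, the third term has $L^2L^2$ norm $O(e^{-ch\lambda}\lambda^{-1/8}\|\nabla b^h\|_{\cW^0})$. Finally, $\int_0^\infty e^{-ch\lambda}\|\nabla b^h\|_{\cW^0}dh\aleq\|b_{\lambda'}\|_{\cW^0}$.
\end{proof}

\begin{lemma}\label{la:tri}
We have
\begin{align*}
\|H(a,b,c)\|_{\cZ'_\tau}&\aleq\|a\|_{\cY_\tau}\|b\|_{\cY_\tau}\|c\|_{\cY_\tau},\\
\|H(a,b,c)\|_{\cZ_\tau}&\aleq\tau^{-1}\|a\|_{\cX_\tau}\|b\|_{\cX_\tau}\|c\|_{\cY_\tau},\\
\|H(a,b,c)\|_{L^2L^2}&\aleq\tau^{-1}\|a\|_{\cX_\tau}\min\big\{\|b\|_{\cW^0}\|c\|_{\cY_\tau},\ \|b\|_{\cX_\tau}\|c\|_{L^\infty L^2}\big\}.
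\end{align*}
\end{lemma}
\begin{proof}
For $a,b,c\in C^\beta$, the product $\delta_ha\,\delta_hb\,c(\cdot+h)$ has $C^{1/2}$ norm $O(\min\{1,|h|\}^{2\beta-1/2})$, which is integrable against $K$. This proves the first estimate.

For the others use \eqref{eq:Hsplit} and $\|fg\|_{H^s}\aleq\|f\|_{H^s}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^s}$. In the integral, the two differences placed in $L^\infty$ provide the factor $\min\{1,|h|\}^{2\beta}$. In $cH(a,b)$ we apply Lemma~\ref{la:bil} or $\|H(a,b)\|_{L^\infty}\aleq\|a\|_{C^\beta}\|b\|_{C^\beta}$. If more than $k$ vector fields are applied, only an $L^2$ bound is needed, and we place the factor with the most fields in $L^2$.
\end{proof}

\section{A network of light rays}\label{s:network}
\subsection{Phases}
Write $x=(\rho\cos\vartheta,\rho\sin\vartheta,x')$ with $x'\in\R^{d-2}$. Our phases do not depend on $\vartheta$, so we work in the $d$-dimensional Minkowski space of points $X=(t,\rho,x')$. On $\{v:=t+\rho>0\}$ the functions
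\[
Y=\Phi(X)=v^{-1}\big(1,\ x',\ t^2-|x|^2\big)
\]
are coordinates. Let $\mathcal F$ be the space of linear functions of $Y$. It is invariant under scaling, and $\phi\mapsto d\phi(X)$ is an isomorphism onto the covectors at any point $X$. For $\phi=(a+b\cdot x'+c(t^2-|x|^2))/v$ we compute
\begin{equation}\label{eq:conf}
(\partial_t\phi)^2-|\nabla\phi|^2=-v^{-2}(4ac+|b|^2).
\end{equation}
Thus $\Phi$ is conformal, and $d\phi$ is null or spacelike everywhere if it is so at one point.

A null phase with $c<0$ has the form $\phi=c\,(t-\rho-|x'-x_0'|^2/v)$ and solves $\partial_t\phi+|\nabla\phi|=0$. With $\theta=(x'-x_0')/v$, its direction is
\[
\omega=\nabla\phi/|\nabla\phi|=(1-|\theta|^2,2\theta)/(1+|\theta|^2),
\]
and every direction except $-e_\rho$ occurs. The integral curves of $\partial_t+\omega\cdot\nabla$ are the \emph{rays} of $\phi$. They are straight lines along which $\phi$, $d\phi$ and $\theta$ are constant. In the coordinates $Y$ they are parallel lines.

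Put $\Theta=\rho^{-1/2}v^{-(d-2)/2}$ and $\cD_\phi A=\Theta\,(\partial_t+\omega\cdot\nabla)(A/\Theta)$. In $\R^{1+d}$ we have $\Box\phi=2(d-2)c/v-\partial_\rho\phi/\rho$, which gives
\begin{equation}\label{eq:box}
-e^{-i\phi}\,\Box(Ae^{i\phi})=2i|\nabla\phi|\,\cD_\phi A-\Box A .
\end{equation}

\subsection{Wave vectors and nodes}
Let $m=2d$, $r_j=2^{-j/m}$ and $\lambda_j=r_j^{-1-\eps}$. For $\xi\in\R^{d-1}\setminus\{0\}$ write $\Xi=(|\xi|,\xi)$ and $\omega=\xi/|\xi|$. The symbol of $H(a,b,\bar c)$ is
\[
\mathfrak m(\xi,\xi',\xi'')=|\xi-\xi''|+|\xi'-\xi''|-|\xi''|-|\xi+\xi'-\xi''| .
\]

\begin{lemma}\label{la:vectors}
There are wave vectors $\xi_j,\xi_j^+,\xi_j^-$, $j\ge1$, which are multiplied by $2^{1+\eps}$ when $j$ increases by $m$, such that
\begin{enumerate}
\item $\Xi_j^++\Xi_j^-=\Xi_j+\Xi_{j+1}$;
\item the angle between $\Xi_j^+-\Xi_j^-$ and $\Xi_j-\Xi_{j+1}$, in the Euclidean space Minkowski-orthogonal to $\Xi_j+\Xi_{j+1}$, has cosine in $(-\frac12,\frac12)$;
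\item the $3m$ directions $\omega_j,\omega_j^\pm$, $1\le j\le m$, are distinct and have positive $\rho$-component, $\omega_1=e_\rho$, and $\Xi_1,\dots,\Xi_m$ span $\R^d$;
\item $\mathfrak m(\xi_j^+,\xi_j^-,\xi_j)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\xi_1,\dots,\xi_m$ with distinct directions different from $-e_\rho$, with $\omega_1=e_\rho$, and such that the $\Xi_j$ span. In the rest frame of $\Xi_j+\Xi_{j+1}$, the solutions of (1) are the antipodal pairs on a sphere of dimension $d-2\ge1$. So we can achieve (2) while avoiding $-e_\rho$. A strong Lorentz boost along $e_\rho$ preserves all this and makes the $\rho$-components positive.

By (1), $\xi_j^+$ lies on an ellipsoid with foci $0$ and $\xi_j+\xi_{j+1}$. The quantity in (4) equals $|\xi_j^+-\xi_j|+|\xi_j^+-\xi_{j+1}|-|\xi_j|-|\xi_{j+1}|$. It vanishes on a different ellipsoid, with foci $\xi_j$ and $\xi_{j+1}$. Moving $\xi_j^+$ slightly, we obtain (4) and distinct directions.
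\end{proof}

Given $\tau_1,\dots,\tau_m>0$, put $\tau_{j+m}=\tau_j/2$ and define the \emph{nodes}
\[
X_j=\sum_{i>j}\tau_i\,(1,\omega_i),\qquad\text{so that }X_{j+m}=X_j/2 .
\]
Let $\phi_j,\phi_j^\pm\in\mathcal F$ be the null phases with gradients $\xi_j,\xi_j^\pm$ at $X_j$. We call $\phi_j^\pm$ the \emph{pumps} of the node $j$ and $\phi_j$ the \emph{signal} $j$. Both kinds are \emph{beams} of index $j$. The \emph{axis} of a beam is its ray through $X_j$.

The axis of the signal $j$ also passes through $X_{j-1}$, and we count it among the four beams of that node as well. Since $d\phi_{j+1}(X_j)=d\phi_{j+1}(X_{j+1})$, Lemma~\ref{la:vectors}(1) gives the exact resonance
\begin{equation}\label{eq:res}
\phi_j^++\phi_j^-=\phi_j+\phi_{j+1}.
\end{equation}
Moreover $\phi_{j+m}(X)=2^\eps\phi_j(2X)$, and likewise for the pumps.

Let $\mathcal L_j$ be the set of integer combinations of the four phases in \eqref{eq:res} whose coefficients sum to $1$. Its elements are
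\[
\tfrac12(\phi_j+\phi_{j+1})+\tfrac a2(\phi_j^+-\phi_j^-)+\tfrac b2(\phi_j-\phi_{j+1}),\qquad a+b\text{ odd}.
\]
By Lemma~\ref{la:vectors}(2) and \eqref{eq:conf},
\begin{equation}\label{eq:nonres}
\parbox{0.82\textwidth}{all elements of $\mathcal L_j$ other than the four beams, and all nonzero differences of elements of $\mathcal L_j$, are spacelike.}
\end{equation}
We call these other elements of $\mathcal L_j$ \emph{non-resonant}.

\begin{lemma}\label{la:nodes}
The $\tau_i$ can be chosen so that
\begin{enumerate}
\item $\rho>0$ on the axis of each pump for all $t\ge0$;
\item $\phi_1,\dots,\phi_m$ span $\mathcal F$;
\item two different axes meet only if they have a common node, and no axis meets a line through the origin having one of the $3m$ directions.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\tau_2,\dots,\tau_m\to0$, then $X_1,\dots,X_m$ all tend to $\tau_1(1,e_\rho)$. In this limit (1) and (2) follow from Lemma~\ref{la:vectors}(3), so they hold on an open set of parameters.

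We show that (3) fails only on countably many hyperplanes. Consider two lines as in (3), without a common node, with directions $\omega,\omega'$. Let them pass through $X_j$ and $X_{j'}$, where $j<j'\le\infty$, $X_\infty=0$, and $j'-j$ is minimal. If they meet, then
\[
\sum_{j<i\le j'}\tau_i(1,\omega_i)\in\operatorname{span}\{(1,\omega),(1,\omega')\}.
\]
Suppose this linear condition on $\tau$ holds identically. Three distinct null directions are independent, so $\omega_i\in\{\omega,\omega'\}$ for $j<i\le j'$. This forces $j'-j<m$. By minimality $\omega\ne\omega_{j+1}$ and $\omega'\ne\omega_{j'}$, hence $\omega=\omega_{j'}$. The first line must then be the axis of the signal $j$. Thus $\omega_j=\omega_{j'}$, which contradicts $0<j'-j<m$.
\end{proof}

\subsection{Tubes}
Let $\delta>0$ be small and $1\le j\le m$. Near $X_j$ write $Y=\Phi(X_j)+\delta y$. Let $E_j^+,E_j^-,E_j$ be the images of $(1,\omega_j^+),(1,\omega_j^-),(1,\omega_j)$ under $d\Phi(X_j)$. Choose linear coordinates $y=(y_+,y_-,y_0,\dots)$ with these as the first three basis vectors, and let $B_j=\{|y|_\infty\le1\}$. For $j>m$ everything is defined by scaling.

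The \emph{tube} of a pump of the node $j$ is the union of its rays through $B_j$, for $t\ge0$. The tube of the signal $j$ consists of its rays through $B_j$, from their entry into $B_j$ onwards. From the time halfway between $X_j$ and $X_{j-1}$ on, we widen it by a fixed factor so that it contains $B_{j-1}$.

Any two of the three tubes of index $j$ intersect exactly in $B_j$. Therefore
\begin{equation}\label{eq:three}
\text{a point in three of the four tubes of a node lies in all four.}
\end{equation}
Tubes of a node intersect only near that node, as one sees in the coordinates $Y$. On a tube of index $j$ we have $\rho\approx v\approx r_j+t$ and $x=t\omega+O(r_j)$. We also regard tubes as subsets of $\R^{1+d}$.

\begin{lemma}\label{la:sep}
There is $c>0$ such that for all small $\delta$, two tubes of indices $j,j'$ without a common node have spatial distance at least $c\max\{r_j,r_{j'}\}$ at all times.
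\end{lemma}
\begin{proof}
By scaling let $j\le m$ and $j'\ge j$. Suppose the claim fails along a sequence $\delta,c\to0$. We may assume that the directions of the two axes are fixed, and that $j'$ is fixed or tends to infinity. If the times stay bounded, we contradict Lemma~\ref{la:nodes}(3).

Otherwise the two directions agree, so the second axis is $2^{-n}$ times the first, with $1\le n\le\infty$. The limits of $t-|x|$ along the two axes also agree. But on the first axis this limit is $\varkappa>0$, because $X_j$ is timelike, and on the second it is $2^{-n}\varkappa$.
\end{proof}

On a tube of index $j$ we write $Z$ for any of $S$, $\Omega_{il}$, $r_j\partial_i$. We also use the \emph{ray coordinates} $(t,\zeta,\theta,\vartheta)$, where $\zeta=\phi/(\lambda_jr_j)$. In them $\partial_t$ is the derivative along rays.

\begin{lemma}\label{la:coord}
On each tube, the fields $Z$ and the fields $t\partial_t,\partial_\zeta,\partial_\theta,\partial_\vartheta$ of the ray coordinates are linear combinations of each other. The coefficients and all their derivatives along these fields are bounded uniformly in $j$.
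\end{lemma}
\begin{proof}
Let $r_j=1$. The gradient $\nabla\zeta$ is bounded and parallel to $\omega$. Moreover $\nabla\theta,\nabla\vartheta=O((1+t)^{-1})$ and $x-t\omega=O(1)$. Hence $Z\zeta$, $Z\theta$ and $Z\vartheta$ are bounded.

Conversely, the field $t\partial_t$ of the ray coordinates is $S+(t\omega-x)\cdot\nabla$, and $\partial_\zeta$ is a bounded spatial vector. The vectors $\partial_\theta,\partial_\vartheta$ have length $O(1+t)$ and are orthogonal to $\omega$, so they are bounded combinations of $\Omega$ and $\nabla$. All coefficients can be taken as smooth functions of $((1+t)^{-1},\zeta,\theta,\vartheta)$ on a compact set.
\end{proof}

\section{Amplification of the signal}\label{s:gain}
For a sum of waves $z=\sum A_\nu e^{i\phi_\nu}$, the principal part of $\cN(z)$ is
\[
\cC(z)=\sum\mathfrak m(\nabla\phi_{\nu_1},\nabla\phi_{\nu_2},\nabla\phi_{\nu_3})\,A_{\nu_1}A_{\nu_2}\overline{A_{\nu_3}}\,e^{i(\phi_{\nu_1}+\phi_{\nu_2}-\phi_{\nu_3})}.
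\]
Let the pumps have amplitudes $A_j^\pm$, supported in their tubes. Put $c(\phi,\phi')=2\mathfrak m(\nabla\phi,\nabla\phi',\nabla\phi')$ for $\phi\neq\phi'$, and half of this for $\phi=\phi'$. Define the real functions
\[
W_\phi=\sum_{j,\pm}c(\phi,\phi_j^\pm)|A_j^\pm|^2,\qquad\gamma_j=2\mathfrak m(\nabla\phi_j^+,\nabla\phi_j^-,\nabla\phi_j).
\]
By \eqref{eq:res}, $\gamma_j$ is unchanged if $\nabla\phi_j$ is replaced by $\nabla\phi_{j+1}$. In the absence of signals, the terms of $\cC$ carrying the phase of a beam lead to
\begin{equation}\label{eq:pump}
i\cD_{\phi_j^\pm}A_j^\pm=W_{\phi_j^\pm}A_j^\pm .
\end{equation}
The linearized equations for the signal amplitudes $q_j$ are
\begin{equation}\label{eq:signal}
i\cD_{\phi_j}q_j=W_{\phi_j}q_j+\gamma_jA_j^+A_j^-\,\overline{q_{j+1}}+\gamma_{j-1}A_{j-1}^+A_{j-1}^-\,\overline{q_{j-1}},
\end{equation}
where $q_j=0$ before the tube of the signal $j$ begins.

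In \eqref{eq:pump}, $|A_j^\pm|/\Theta$ is constant along rays and the argument is found by integration. We may thus prescribe $A_j^\pm$, $1\le j\le m$, on a cross section of its tube. We then set $A_{j+m}^\pm(X)=2^{-\eps/2}A_j^\pm(2X)$, which is consistent with \eqref{eq:pump}.

Between its two nodes, $q_j/\Theta$ is constant along rays. There we write
\[
q_{1+nm}(X)=2^{-n\eps/2}(\Theta g_n)(2^nX),
\]
with $g_n$ a function on the space of rays of the signal $1$. Solving \eqref{eq:signal} through $m$ consecutive nodes gives $g_n=\cT g_{n+1}$. The \emph{transfer operator} $\cT$ acts on $L^\infty$ and does not depend on $n$.

\begin{proposition}\label{pr:gain}
There are $\delta>0$ and smooth pump amplitudes as above such that $\cT$ is complex linear, has a smooth compactly supported kernel, and has spectral radius $2^{\mu_*}$ with $\mu_*\ge1$.
\end{proposition}
\begin{proof}
\underline{The kernel.} We use the coordinates $y$ at each node $j\le m$. Let $E_{j+1}'$ be the image of $(1,\omega_{j+1})$ under $d\Phi(X_j)$. A function constant along the rays of a signal has the same expression at both of its nodes.

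Divide by $\Theta$ and remove the potentials by phase factors. In each plane spanned by $E_{j+1}'$ and $E_j$, \eqref{eq:signal} is then a Goursat problem with smooth compactly supported coefficients. Its Neumann series is of Volterra type and converges in $C^\infty$. So the node maps an incoming profile $f$, constant along $E_{j+1}'$, to
\begin{equation}\label{eq:xray}
\cT_jf(y)=\int_\R(h_j\bar f)(y+sE_j)\,ds,\qquad h_j\in C_c^\infty(\R^d).
\end{equation}
Up to a positive constant and a linear change of variables, both independent of $\delta$, $\cT$ is the composition $\cT_1\cdots\cT_m$. It is complex linear because $m$ is even. By Lemma~\ref{la:nodes}(2) the vectors $E_1,\dots,E_m$ span $\R^d$, so its kernel is smooth and compactly supported.

\medskip
\underline{The limit $\delta\to0$.} Let $\kappa,\varsigma>0$. Let $C^\pm$ be the round cylinder of radius $\frac12$ about the $y_\pm$-axis. Choose smooth $a_\pm:\R^d\to[0,1]$, independent of $y_\pm$, equal to $1$ on $C^\pm$ and supported within distance $\varsigma$ of it. We take
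\[
A_j^\pm=\kappa\,\delta^{-1/2}\frac{\Theta}{\Theta(X_j)}\,a_\pm e^{i\varphi_\pm},
\]
where $\varphi_\pm$ is prescribed on $\{y_\pm=-2\}$, independently of $\delta$.

As $\delta\to0$, the coefficients of \eqref{eq:pump} and \eqref{eq:signal} in the coordinates $y$ converge uniformly on bounded sets. Hence $\cT_j$ converges in norm. In the limit, with real constants $c_{\pm\pm}$ and $c_{\pm\mp}$,
\[
\partial_{y_\pm}\varphi_\pm=-\kappa^2(c_{\pm\pm}a_\pm^2+c_{\pm\mp}a_\mp^2).
\]
Let $\chi_{\rm in}$ be the primitive of the potential of the incoming signal along $E_{j+1}'$ which vanishes in the far past. Let $\chi_{\rm out}$ be the primitive of the potential of the outgoing signal along $E_j$ which vanishes in the far future. Multiplying the signals by $e^{i\chi_{\rm in}}$ and $e^{i\chi_{\rm out}}$ does not change $\cT_j$, and leads to
\begin{gather*}
E_{j+1}'\cdot\nabla f=\mathsf c\,\bar q,\qquad E_j\cdot\nabla q=\mathsf c\,\bar f,\\
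\mathsf c=-i\kappa^2\gamma_j(X_j)\,a_+a_-\,e^{i(\varphi_++\varphi_-+\chi_{\rm in}+\chi_{\rm out})}.
\end{gather*}
A primitive of $a_\pm^2$ in a direction transversal to $E_j^\pm$ is independent of $y_\pm$. Therefore the last exponent is $i$ times
\[
-\kappa^2(c_{++}a_+^2y_++c_{--}a_-^2y_-)+f_++f_-,
\]
where $f_\pm$ is independent of $y_\pm$. Both $f_+$ and $f_-$ are at our disposal through the data for $\varphi_\pm$. We take $f_\mp=\kappa^2c_{\pm\pm}y_\pm$ plus a suitable constant. Then $\mathsf c=\kappa^2|\gamma_j(X_j)|>0$ on $C^+\cap C^-$.

\medskip
\underline{The limit $\varsigma\to0$.} Now $\mathsf c$ stays bounded and tends to $\kappa^2|\gamma_j(X_j)|\,1_{C^+\cap C^-}$. The convergence holds in $L^1$ on each line parallel to $E_j$ or $E_{j+1}'$, uniformly in the line, since such a line meets the transition region in length $O(\sqrt\varsigma)$. By the Neumann series, $\cT$ converges in norm to an operator $\cT_*$. It is compact, being a norm limit of compact operators.

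For $\cT_*$ all terms of the Neumann series preserve nonnegativity. Keeping only the first, \eqref{eq:xray} holds with $h_j\ge\kappa^2|\gamma_j(X_j)|\,1_{C^+\cap C^-}$. Since the $E_j$ span, every $y$ in a fixed ball $U$ about $0$ can be written as $-\sum s_jE_j$, with all points $y+s_1E_1+\dots+s_jE_j$ well inside the corresponding sets $C^+\cap C^-$.

Let $g\ge0$ be continuous, with $g(0)>0$, and supported on rays meeting $U$. Then $\cT_*g\ge c\,\kappa^{2m}g$ with $c>0$ independent of $\kappa$. For large $\kappa$ the spectral radius of $\cT_*$ therefore exceeds $2$. Nonzero eigenvalues of a compact operator are stable under small perturbations in norm. We conclude by choosing first $\varsigma$ and then $\delta$ small.
\end{proof}

From now on $\delta$ and the $A_j^\pm$ are fixed. They depend only on $d$ and $\eta$. Set
\[
\am_j(t)=r_j^{\eps/2}\Big(\frac{r_j}{r_j+t}\Big)^{\frac{d-1}2}.
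\]
Since $d\ge3$,
\begin{equation}\label{eq:sums}
\int_0^\infty\lambda_j\am_j^2\,dt\aleq1,\qquad\sum_j\lambda_j^{1/2}\am_j\aleq t^{-1/2},\qquad\sum_jr_j^{-1}\am_j^2\aleq t^{\eps-1}.
\end{equation}
Integrating \eqref{eq:pump} in ray coordinates, we find $|Z^IA_j^\pm|\aleq_I\am_j$ for all $I$.

\section{Approximate solutions}\label{s:app}
This section is devoted to the proof of

\begin{theorem}\label{th:app}
There is $\Lambda=\Lambda(d,\eta)$ such that for every $M$ and every sufficiently large $j_0$ there are $T_0>0$ and functions $z^\sigma_\app=\sum_{j\ge j_0}z_j$ on $[0,T_0]\times\R^d$, $\sigma\in[0,1]$, with the following properties. The constants $C$ do not depend on $j,t,\tau,\sigma$.
\begin{enumerate}
\item $|\nabla^iz_j|\le\Lambda\lambda_j^i\am_j$ for $i\le2$, and $\|z_j\|_{H^i}\le C\lambda_j^ir_j^{d/2}$ for $i\le d$. If $|j-j'|\ge\Lambda$, the supports of $z_j(t)$ and $z_{j'}(t)$ have distance at least $\Lambda^{-1}\max\{r_j,r_{j'}\}$.
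\item $\|z_j\|_{\cX_\tau}\le Cr_j^{\eta/2}\tau^{-3}$, and $\|\Gamma^Iz_j\|_{C^{d+2}}\le Cr_j^{-\Lambda}$ for $|I|\le2k$.
\item $\|Pz^\sigma_\app-\cN(z^\sigma_\app)\|_{\cZ_\tau}\le C\tau^M$.
\item $z^\sigma_\app\in C([0,T_0];H^{s_0}\cap L^\infty)$. The datum $z^\sigma_\app(0)$ does not depend on $\sigma$, has compact support, is smooth away from $0$, and tends to $0$ in $H^{s_0}\cap L^\infty$ as $j_0\to\infty$.
\item If $\sigma\ne\sigma'$, then $\limsup_{t\to0}t^{-\mu_*-1}\|z^\sigma_\app(t)-z^{\sigma'}_\app(t)\|_{L^\infty}=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Classes of functions}
Fix a large integer $\ell$. A function has \emph{winding} $n$ if it is $e^{in\vartheta}$ times a function of $(t,\rho,x')$. Our approximate solutions have winding $\ell$. The leading term is
\[
z^0=e^{i\ell\vartheta}\sum_{j\ge j_0,\,\pm}A_j^\pm e^{i\phi_j^\pm}.
\]
The factor $e^{i\ell\vartheta}$ does not affect \eqref{eq:pump} or \eqref{eq:signal}. We use three classes, each with a regularity index $N$.

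\smallskip
\emph{The class $\cS^\mu$} consists of sums $\sum A_\nu e^{i\phi_\nu}$ over the beams of index $j\ge j_0$ and over non-resonant elements of $\mathcal L_j$. The latter come from a finite set of pairs $(a,b)$ independent of $j$. The amplitudes have winding $\ell$ and satisfy
\begin{equation}\label{eq:S}
|Z^IA_\nu|\le Ct^\mu\am_j(t),\qquad|I|\le N .
\end{equation}
The amplitude of a beam is supported in its tube. That of a non-resonant $\phi_\nu\in\mathcal L_j$ vanishes at $X$ unless $\phi_\nu$ lies in the affine hull of those beams of the node $j$ whose tubes contain $X$. In particular it lives near $X_j$, where $t\approx r_j$.

By Lemma~\ref{la:sep} and \eqref{eq:three}, these support conditions are preserved by products $z_1z_2\overline{z_3}$. They are also preserved by differentiation, and by forward integration along the rays of a beam.

\smallskip
\emph{The class $\cE^\mu$} consists of functions with $\|V^Ie(t)\|_{H^N}\le Ct^\mu$ for $|I|\le N$, where $V$ is any of $t\partial_t$, $x\cdot\nabla$, $\Omega_{il}$. Up to a loss in $N$, it is preserved by $D$. An element of winding $\pm\ell$ is \emph{flat}: its derivatives of order less than $\min\{\ell,N-d\}$ vanish at $x=0$. We call $e$ \emph{exterior} if it has winding $\ell$ and vanishes for $|x|\le2t$.

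\smallskip
\emph{The class $\cO$} consists of functions with $\|f\|_{\cZ_\tau}\le C\tau^N$.

\smallskip
We suppress $N$. Each assertion below means that for every $N$ there is $N'$, independent of $\ell$, such that the conclusion holds with index $N$ if the hypotheses hold with index $N'$ and $\ell\ge N'$. Only finitely many assertions will be applied.

On a tube each $\Gamma$ costs a factor $r_j^{-\eps}$ and each $\nabla$ a factor $\lambda_j$. The cross section has volume $O(r_j(r_j+t)^{d-1})$. By our choice of $\eps$, the part of index $j$ of an element of $\cS^\mu$ therefore has
\begin{equation}\label{eq:Snorm}
\cY_\tau\text{-norm at most }Cr_j^{\eta/2}\tau^{\mu-1}.
\end{equation}

Let $\chi$ be a smooth function of $|x|/t$ which is $1$ for $|x|\le2t$ and $0$ for $|x|\ge3t$. Call $F$ \emph{tame} if on $\{|x|\ge2t\}$
\[
|V^I\nabla^iF|\le C\big(1+|x|^{-2(|I|+i+2)}\big).
\]
In that region a tube of index $j$ only contains points with $|x|\approx r_j$, so elements of $\cS^0$ are tame. If $e\in\cE^\mu$ is flat and $F$ is tame, then $(1-\chi)Fe\in\cE^\mu$. On the other hand $\chi e$ is smaller than any required power of $t$. With \eqref{eq:Snorm} we get
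\begin{equation}\label{eq:flat}
z^2e\in\cE^\mu+\cO\qquad\text{for }z\in\cS^0\text{ and flat }e\in\cE^\mu .
\end{equation}
An element of $\cE^\mu$ of winding $0$ need not be flat, but multiplication by it maps $\cS^0$ to $\cS^\mu$.

\subsection{Expansion of the equation}
\begin{lemma}\label{la:D}
\begin{enumerate}
\item Let $A$ satisfy \eqref{eq:S}. Let $\pm\phi$ be a beam, a non-resonant element of $\mathcal L_j$, or a nonzero difference of elements of $\mathcal L_j$, with $A$ supported near $X_j$ in the last two cases. Then
\[
D(Ae^{i\phi})=\big(|\nabla\phi|A+r_j^{-1}A'\big)e^{i\phi}+e .
\]
Here $A'$ satisfies \eqref{eq:S} and is supported in the support of $A$, and $e$ has norm $O(r_j)$ in $\cE^\mu$.
\item If $z=\sum A_\nu e^{i\phi_\nu}\in\cS^\mu$ contains only beams, then
\[
Pz\in\sum i(\cD_{\phi_\nu}A_\nu)e^{i\phi_\nu}+\cS^{\mu+\eps-1}+\cE^\mu .
\]
\item Let $h=\sum h_j$, where $h_j$ is supported in the tubes of index $j$ and $|Z^Ih_j|\le Ct^\mu\am_j^2$. Then $|Z^IDh|\le Ct^{\mu+\eps-1}$ on each tube, and $t^{-\mu}Dh$ is tame.
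\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $|\nabla\phi|\approx\lambda_j$, by \eqref{eq:nonres} in the last two cases. We use the standard asymptotic expansion \cite[Chapter VIII]{Tay81}
\[
e^{-i\phi}D(Ae^{i\phi})(x)\sim\sum_{\gamma}\frac{(\partial^\gamma|\cdot|)(\nabla\phi(x))}{\gamma!}\,(-i\partial_y)^\gamma\big(A(y)e^{i\phi_x(y)}\big)\Big|_{y=x},
\]
where $\phi_x(y)=\phi(y)-\phi(x)-\nabla\phi(x)\cdot(y-x)$. We apply it on balls of radius $r_j$, with the large parameter $\lambda_jr_j=r_j^{-\eps}$.

The terms homogeneous of degree $1-n$ in $\phi$ form a differential operator. By Lemma~\ref{la:coord} it preserves \eqref{eq:S} up to the factor $\lambda_jr_j^{n\eps}$. After sufficiently many terms, the remainder and any given number of its derivatives are smaller than any given power of $r_j$. Away from the support this follows by integrating by parts against $K$, which also gives the decay $|x|^{-d-1}$. This absorbs the number of balls and the cost of the fields $V$, which are powers of $r_j^{-1}$.

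(2) By (1), $P(Ae^{i\phi})=(\mathcal PA)e^{i\phi}+e$ with a differential operator $\mathcal P$. The identity $(i\partial_t+D)P=-\Box$ holds order by order for the expansions. By \eqref{eq:box} it reads
\[
(2|\nabla\phi|+\mathcal P')\,\mathcal PA=2i|\nabla\phi|\cD_\phi A-\Box A,
\]
up to terms of arbitrarily high order in $r_j$. Here $\mathcal P'$ is $i\partial_t$ plus a spatial operator costing $r_j^{-1}$. Comparing leading orders, $\mathcal P-i\cD_\phi$ costs $\lambda_j^{-1}r_j^{-2}=r_j^{\eps-1}$. This suffices for $t\aleq r_j$.

For $t\gg r_j$ the operator $\mathcal P'$ costs $r_j^{-1}$, and $\cD_\phi$ costs $t^{-1}$. Write
\[
\Box=(\partial_t-\partial_r)(\partial_t+\partial_r)-\tfrac{d-1}{|x|}\partial_r-|x|^{-2}\sum_{i<l}\Omega_{il}^2,\qquad t(\partial_t+\partial_r)=S+(t-|x|)\partial_r .
\]
Since $|t-|x||\aleq r_j$ on the tube, $\Box$ costs only $(r_jt)^{-1}$. Inverting $2|\nabla\phi|+\mathcal P'$ by a finite Neumann series, we see that $(\mathcal P-i\cD_\phi)A$ costs $(\lambda_jr_jt)^{-1}\le t^{\eps-1}$.

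(3) The fields $\Gamma$ commute with $D$ up to multiples of $D$, so it suffices to estimate $(r_j\nabla)^iDh_{j'}$ on a tube of index $j$. If $r_{j'}\gtrsim r_j$, use $\|DF\|_{L^\infty}^2\aleq\|F\|_{L^\infty}\|\nabla^2F\|_{L^\infty}$. If $r_{j'}\ll r_j$, use Lemma~\ref{la:sep} and differentiate $K$. In both cases we get the bound $Ct^\mu r_{j'}^{-1}\am_{j'}^2$, which we sum by \eqref{eq:sums}.

For tameness, argue in the same way with $|x|$ in place of $r_j$, using $t\partial_t=S-x\cdot\nabla$. Tubes with $r_{j'}\ll|x|$ have distance $\gtrsim|x|$ from $x$ when $|x|\ge2t$.
\end{proof}

\begin{lemma}\label{la:N}
Let $z\in\cS^0$ and let $e\in\cE^0$ be exterior. Then
\begin{equation}\label{eq:N0}
\cN(z+e)\in\cC(z)+\cS^{\eps-1}+\cE^0+\cO .
\end{equation}
If moreover $z\in z^0+\cS^\eps$, $\mu\ge\eps$, $\dot z\in\cS^\mu$, and $\dot e\in\cE^\mu$ is exterior, then
\begin{equation}\label{eq:N1}
\cN(z+e+\dot z+\dot e)-\cN(z+e)\in\cC'(z^0)\dot z+\cS^{\mu+\eps-1}+\cE^\mu+\cO .
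\end{equation}
\end{lemma}
\begin{proof}
Recall that $\cN(z)=2zD(zg)-z^2Dg-D(z^2g)$.

First let $e=0$. Replace $g$ by a Taylor polynomial of high degree. Since $|z|\aleq r_j^{\eps/2}$ on the tubes of index $j$, the errors in $g$, $zg$ and $z^2g$ belong to $\cE^0$. They have windings $-\ell$, $0$ and $\ell$. The polynomial parts are sums of waves to which Lemma~\ref{la:D}(1) applies. The only exception is the non-oscillating part of $zg$, to which Lemma~\ref{la:D}(3) applies.

The leading cubic terms form $\cC(z)$. All other explicit terms have amplitudes $O(r_j^{-1}\am_j^3)$ or $O(t^{\eps-1}\am_j)$, so they lie in $\cS^{\eps-1}$ by \eqref{eq:sums}. The remainders in $D(z^2g)$ lie in $\cE^0$. Those in $Dg$ are flat, and we use \eqref{eq:flat}. Those in $D(zg)$ have winding $0$ and contribute to $\cS^0$. The same expansions show that $Dg(z)$ and $D(zg(z))$ are tame.

Now let $\tilde z=z+e$. For $n=-1,0,1$ put $e_n=\tilde z^{n+1}g(\tilde z)-z^{n+1}g(z)$. This function has winding $n\ell$. It belongs to $\cE^0$, being a combination of $e$ and $\bar e$ with tame coefficients. We have
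\[
\cN(\tilde z)-\cN(z)=2zDe_0-z^2De_{-1}-De_1+2eD(\tilde zg(\tilde z))-(2ze+e^2)Dg(\tilde z).
\]
The first term is in $\cS^0$, the second in $\cE^0+\cO$, and the others in $\cE^0$. This proves \eqref{eq:N0}.

Each error term above is built from products, smooth functions and linear operators. Its derivative in the direction $(\dot z,\dot e)$ obeys the same bounds with an additional factor $t^\mu$. Finally, $\lambda_j\am_j^2\aleq t^{-1}$ gives $\cC(z+\dot z)-\cC(z)-\cC'(z^0)\dot z\in\cS^{\mu+\eps-1}$. This proves \eqref{eq:N1}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:app}}
We say that $\tilde z=z+e$, with $z\in z^0+\cS^\eps$ and $e\in\cE^\eps$ exterior, has \emph{order} $\mu$ if
\[
P\tilde z-\cN(\tilde z)=f_\cS+f_\cE+f_\cO\in\cS^{\mu-1}+\cE^{\mu-1}+\cO .
\]
We call it \emph{signal-free} if all phases in $z$ and $f_\cS$ lie on the lines through $\phi_j^+$ and $\phi_j^-$. There are three ways to remove errors.

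\medskip
\underline{Non-resonant errors.} Let $\mu\ge0$, and let $f_\nu e^{i\phi_\nu}$ be the non-resonant terms of $f_\cS$. By \eqref{eq:nonres}, the function $p_\nu=-\partial_t\phi_\nu-|\nabla\phi_\nu|$ has size $\lambda_j$. Add the waves $-(f_\nu/p_\nu)e^{i\phi_\nu}$, which lie in $\cS^{\mu+\eps}$. By Lemma~\ref{la:D}(1) and \eqref{eq:N1}, this removes these terms at the price of errors in $\cS^{\mu+\eps-1}+\cE^\mu+\cO$.

\medskip
\underline{Smooth errors.} Let $\mu\ge\eps$. Add the exterior function $i(1-\chi)\int_0^tf_\cE\,dt'\in\cE^\mu$. The integral is flat, so the cutoff only causes errors in $\cO$. This removes $f_\cE$, again at the price of $\cS^{\mu+\eps-1}+\cE^\mu+\cO$.

\medskip
\underline{Errors on beams.} Let $\mu\ge\eps$. We look for $\dot z=\sum\dot A_\nu e^{i\phi_\nu}\in\cS^\mu$, consisting of beams, such that
\[
\sum i(\cD_{\phi_\nu}\dot A_\nu)e^{i\phi_\nu}-\cC'(z^0)\dot z+f_\cS
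\]
has no component on a beam. By Lemma~\ref{la:D}(2) and \eqref{eq:N1}, adding $\dot z$ then leaves non-resonant errors in $\cS^{\mu-1}$, which we remove as above, and errors in $\cS^{\mu+\eps-1}+\cE^\mu+\cO$. The equations for pumps and signals decouple.

For the pumps we have the linearization of \eqref{eq:pump} with a source, and we solve it with zero data at $t=0$. Near the node it is a linear hyperbolic system with smooth coefficients on a region of size $r_j$. Elsewhere it is an ordinary differential equation along rays, with coefficients $O(\lambda_j\am_j^2)$. Lemma~\ref{la:coord}, \eqref{eq:sums} and Gr\"onwall's lemma give \eqref{eq:S}.

For the signals we have \eqref{eq:signal} with a source. In the signal-free case the source vanishes and we take the zero solution. Otherwise assume $\mu\ge\mu_*+\eps$. Define $g_n$ as in Section~\ref{s:gain}, on a cross section between the two nodes and before the tube widens. Then
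\[
g_n=\cT g_{n+1}+h_n,\qquad\|h_n\|_{C^N}\le C2^{-\mu n}.
\]
By Proposition~\ref{pr:gain}, $\|\cT^i\|_{C^N\to C^N}\le C2^{(\mu_*+\eps/2)i}$. Hence $g_n=\sum_{i\ge0}\cT^ih_{n+i}$ is a solution of size $2^{-\mu n}$. Solving forward from these cross sections gives \eqref{eq:S} on all signals.

\medskip
Together these steps raise the order from $\mu$ to $\mu+\eps$, by corrections in $\cS^\mu+\cE^\mu$. This works if $\mu\ge\mu_*+\eps$. It also works if $\mu\ge\eps$ and $\tilde z$ is signal-free, and then the result is signal-free.

\medskip
\underline{The iteration.} By \eqref{eq:pump}, Lemma~\ref{la:D}(2) and \eqref{eq:N0}, removing the non-resonant errors of $z^0$ gives a signal-free function of order $\eps$. We iterate until the order is at least $\mu_*+\eps$.

The compact operator $\cT$ has a smooth eigenfunction $g$ with an eigenvalue $\zeta_*$ of modulus $2^{\mu_*}$. The sequence $g_n=\zeta_*^{-n}g$ defines a solution of \eqref{eq:signal}, and thus an element $z^{\rm sig}\in\cS^{\mu_*}$. Add $\sigma z^{\rm sig}$ and remove the resulting non-resonant errors. By \eqref{eq:N1} the order is still $\mu_*+\eps$. We then iterate until the order exceeds $M+2$, and call the result $z^\sigma_\app=z+e$.

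The number of steps is fixed, so we can choose the initial index $N$ and then $\ell$ large enough. All bounds are uniform in $\sigma$.

\medskip
\underline{Conclusion.} Property (3) follows from \eqref{eq:Snorm}. Let $z_j$ be the sum of the waves of index $j$ in $z$ and of the part of $e$ in $\{|x|\approx r_j\}$, cut out by a partition of unity. The part of $e$ in $\{|x|\gtrsim r_{j_0}\}$ is added to $z_{j_0}$. By flatness, the pieces of $e$ are bounded by $Ct^\eps$ times a high power of $r_j$.

Property (2) follows from \eqref{eq:Snorm} and Lemma~\ref{la:D}. In (1), the separation of supports follows from Lemma~\ref{la:sep} and from $e=0$ for $|x|\le2t$. The pointwise bounds hold for $z^0$ with a constant independent of $\ell$ once $j_0$ is large. All corrections carry a factor $t^\eps$, so they at most double this constant if $T_0$ is small. The Sobolev bounds follow from \eqref{eq:S}.

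These bounds are summable in $H^{s_0}\cap L^\infty$, and $z^\sigma_\app(0)=z^0(0)$. This gives (4).

Finally, $z^\sigma_\app-z^{\sigma'}_\app\in(\sigma-\sigma')z^{\rm sig}+\cS^{\mu_*+\eps}$ on $\{|x|\le2t\}$. Let $X_*$ be a point of the cross section with $g(X_*)\ne0$. At $2^{-n}X_*$ the difference has size $\approx|\sigma-\sigma'|\,2^{-n(\mu_*+\eps/2)}$ for large $n$. This is (5).\qed

\section{Non-uniqueness: Proof of Theorem~\ref{th:main}}\label{s:proof}
We look for a solution $z=z^\sigma_\app+w$ of \eqref{eq:z} with
\[
w=\mathcal IF:=-i\int_0^te^{-i(t-t')D}F(t')\,dt' .
\]
For exponents $M_0>M_1>M_2>1$, and with time norms on $(0,T)$, let $\|F\|=\|F\|_0+\|F\|_1+\|F\|_2$, where
\begin{gather*}
\|F\|_0=\|t^{\frac12-M_0}F\|_{L^2L^2},\qquad\|F\|_1=\sum_{|I|\le2k}\|t^{\frac12-M_1}\Gamma^IF\|_{L^2H^{s_{|I|}}},\\
\|F\|_2=\sum_{|I|\le k}\|t^{-M_2}\Gamma^IF\|_{L^\infty C^{1/2}}.
\end{gather*}
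Below, $C$ may depend on all parameters except $T$, $\tau$ and $\sigma$.

\begin{lemma}\label{la:duhamel}
There are $C_0,B,\theta_0>0$, depending only on $d$ and $\eta$, such that $w=\mathcal IF$ satisfies
\begin{equation}\label{eq:hardy}
\begin{gathered}
\|t^{-\frac12-M_0}w\|_{L^2L^2}\le\frac{\|F\|_0}{M_0},\\
\sum_{|I|\le2k}\|t^{-\frac12-M_1}\Gamma^Iw\|_{L^2H^{s_{|I|}}}\le\frac{C_0\|F\|_1}{M_1}.
\end{gathered}
\end{equation}
If $\|F\|\le1$ and $M_2\le M_1-B$, then on $[\tau/2,\tau]$
\begin{equation}\label{eq:wbounds}
\|w\|_{\cW^0}\le C\tau^{M_0-1},\qquad\|w\|_{\cY_\tau}\le C\tau^{M_1-B},\qquad\|w\|_{\cX_\tau}\le C\tau^{M_2},
\end{equation}
and for $|I|<i\le2k$
\begin{equation}\label{eq:lower}
\|\Gamma^Iw\|_{L^\infty H^{s_i}}\le C\tau^{M_1+\theta_0(M_0-M_1)}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\Omega\mathcal I=\mathcal I\Omega$ and $S\mathcal I=\mathcal I(S+1)$. So \eqref{eq:hardy} is Hardy's inequality. By Cauchy--Schwarz, $\|w(t)\|_{L^2}\le Ct^{M_0}$ and $\|\Gamma^Iw(t)\|_{H^{s_{|I|}}}\le Ct^{M_1}$.

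The flows $e^{-h\Gamma}$, $0\le h\le1$, are bounded on $L^\infty L^2$ and on $L^2L^2$ over $(0,\tau)$. By Taylor's formula, $\|\Gamma f\|\aleq h^{-1}\|f\|+h\|\Gamma^2f\|$ in these norms. Hence $n_i=\max_{|I|\le i}\|\Gamma^If\|$ satisfies
\begin{equation}\label{eq:convex}
n_i^2\aleq n_{i-1}n_{i+1}.
\end{equation}
Taking $f=w$, we obtain \eqref{eq:lower} with $L^2$ in place of $H^{s_i}$. Either $s_i=0$ or $s_i<s_{|I|}$, so \eqref{eq:lower} follows by interpolation with $H^{s_{|I|}}$.

The dyadic projections $\varphi(tD/\lambda)$ commute with all $\Gamma$. Apply \eqref{eq:convex} to these projections of $w$ and $F$, between the levels $k$ and $2k$. Since $s_k(1-\frac{d+2}k)>s'=\frac d2-2\eta$, we get on $[\tau/2,\tau]$
\[
\|\Gamma^Iw\|_{L^\infty H^{s'}}+\|\Gamma^IF\|_{L^2H^{s'}}\le C\tau^{M_1-d-1},\qquad|I|\le k+d+2 .
\]
Integrating along the flow of $S$, we also bound $\Gamma^IF$ in $L^\infty H^{s'}$ for $|I|\le k+1$, losing one more power of $\tau$. Now $\tilde S=S+itP$ and Lemma~\ref{la:KS} give $\|\Gamma^Iw\|_{L^\infty C^\beta}\le C\tau^{M_1-B}$ for $|I|\le k+1$. Together with $\|F\|_2\le1$, this proves \eqref{eq:wbounds}.
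\end{proof}

For a parameter $K_0$ and $t\in[\tau/2,\tau]$, let $z_\low=\sum_{r_j\ge\tau^{K_0}}z_j$. The linearization of $\cN$ at $z_\low$ is
\[
\cA W=2H(z_\low,W,g(z_\low))+H(z_\low,z_\low,g'(z_\low)W).
\]

\begin{lemma}\label{la:linear}
There are $\Lambda'=\Lambda'(d,\eta)$ and $B'=B'(d,\eta,K_0)$ such that for small $\tau$ and $0\le s\le d$
\[
\|\cA W\|_{L^2}\le\frac{\Lambda'}t\|W\|_{L^2},\qquad\|\cA W\|_{H^s}\le\frac{\Lambda'}t\|W\|_{H^s}+\tau^{-B'}\|W\|_{L^2}.
\]
Moreover $\Gamma^I\cA W=\cA\Gamma^IW+\sum_{|I'|<|I|}\cA_{I,I'}\Gamma^{I'}W$ for $|I|\le2k$, with $\|\cA_{I,I'}\|_{H^s\to H^s}\le\tau^{-B'}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:app}(1), Minkowski's inequality and \eqref{eq:sums},
\begin{equation}\label{eq:V}
\Big(\int K(h)\|\delta_hz_\low\|_{L^\infty}^2dh\Big)^{1/2}\aleq\sum_j\lambda_j^{1/2}\am_j\aleq t^{-1/2}.
\end{equation}
This controls the second term of $\cA$, and the integral in \eqref{eq:Hsplit} for the first term. The remaining part is bounded by $2\sum_{j,j'}|z_{j'}|\,|H(z_j,W)|$.

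If $|j-j'|<\Lambda$, we use \eqref{eq:cal}. Otherwise, on the support of $z_{j'}$ only increments $|h|\gtrsim\max\{r_j,r_{j'}\}$ contribute to $H(z_j,W)$. In both cases the $L^2$ norm is $O(\lambda_j^{1/2}\am_j\lambda_{j'}^{1/2}\am_{j'}\|W\|_{L^2})$. Summing by \eqref{eq:sums} gives the first estimate.

Derivatives and vector fields obey the Leibniz rule on $H$. By Theorem~\ref{th:app}(2) and \eqref{eq:cal}, terms in which some of them fall on $z_\low$ are bounded operators with norm at most a fixed power of $\tau^{-1}$. This proves the last assertion. It also shows that $\cA$ has norm $O(t^{-1})$ for the norm $\|(1+\hbar^2D^2)^{d/2}W\|_{L^2}$, if $\hbar$ is a high enough power of $\tau$. Interpolation with $L^2$ gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\underline{The fixed point.} Let $f=Pz_\app-\cN(z_\app)$. On the ball $\{\|F\|\le1\}$ consider
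\[
\Psi(F)=\cN(z_\app+\mathcal IF)-\cN(z_\app)-f .
\]
Differences of $\Psi$ are averages of $\cN'(z)\dot w$, where $z=z_\app+w$, $w=\mathcal IF$ with $\|F\|\le1$, and $\dot w=\mathcal I\dot F$. We show that $\|\cN'(z)\dot w\|\le\frac12$ if $\|\dot F\|\le1$.

By Theorem~\ref{th:app}(2) and \eqref{eq:wbounds}, $z$ and $z_\low$ have $\cX_\tau$-norm $O(\tau^{-3})$. We enlarge $B=B(d,\eta)$ so that Lemma~\ref{la:tri} gives
\begin{align*}
\|\cN'(z)\dot w\|_{\cZ'_\tau}&\le C\tau^{-B}\|\dot w\|_{\cY_\tau},\\
\|(\cN'(z)-\cA)\dot w\|_{\cZ_\tau}&\le C\tau^{-B}\|z-z_\low\|_{\cX_\tau}\|\dot w\|_{\cX_\tau},\\
\|(\cN'(z)-\cA)\dot w\|_{L^2L^2}&\le C\tau^{-B}\|z-z_\low\|_{\cX_\tau}\|\dot w\|_{\cW^0}.
\end{align*}
We now choose the parameters, in this order:
\begin{itemize}
\item $K_0$ with $K_0\eta/2-3\ge3B+2$;
\item $M_1\ge8(C_0+1)\Lambda'$, so large that $M_2:=M_1-2B-1\ge3B+2+\mu_*$;
\item $M_0$ with $\theta_0(M_0-M_1)\ge B'+1$;
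\item $M=M_0+2$ in Theorem~\ref{th:app}, then $j_0$, and last of all $T\le T_0$.
\end{itemize}
Then $\|z-z_\low\|_{\cX_\tau}\le C\tau^{3B+2}$. By \eqref{eq:wbounds}, the three quantities above are $O(\tau^{M_2+1})$, $O(\tau^{M_1+1})$ and $O(\tau^{M_0+1})$. Summing over $\tau=2^{-i}T$, they contribute $O(T)$ to $\|\cN'(z)\dot w\|$.

It remains to estimate $\cA\dot w$ in $\|\cdot\|_0+\|\cdot\|_1$, using Lemma~\ref{la:linear}. The terms with the factor $\Lambda'/t$ contribute at most $\frac14$, by \eqref{eq:hardy}. The terms with the factor $\tau^{-B'}$ contribute $O(T)$, by \eqref{eq:lower}. Finally $\|f\|\le CT$.

For small $T$, independent of $\sigma$, the map $\Psi$ is therefore a contraction of the unit ball. Its fixed point yields a solution
\[
z^\sigma=z^\sigma_\app+w^\sigma\in C([0,T];H^{s_0}\cap L^\infty)
\]
of \eqref{eq:z}, with $\|w^\sigma(t)\|_{H^{s_0}}+\|w^\sigma(t)\|_{C^\beta}\le Ct^{M_2}$. By Theorem~\ref{th:app}(4), all $z^\sigma$ have the same datum, which has the required properties. Since $M_2\ge\mu_*+1$, Theorem~\ref{th:app}(5) shows that they are pairwise distinct, even on every interval $[0,T']$. Let $\vec u=\vec u^\sigma$ be the corresponding map from Lemma~\ref{la:stereo}.

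\medskip
\underline{Properties (1) and (3).} Choose $\eta$ so small that $s_0\ge s$. Then $\vec u-Q\in C_t(H^s\cap L^\infty)$. In particular $D\vec u$ and $\partial_t\vec u=\vec u\wedge D\vec u$ belong to $C_tL^2$. The derivative of the energy is $\int\langle D\vec u,\vec u\wedge D\vec u\rangle=0$. This is (1).

Next, $\langle\vec u,D\vec u\rangle=\frac12\int K(h)|\delta_h\vec u|^2dh$. The estimate \eqref{eq:V} holds for $z_\app$ as well, and $w^\sigma$ is bounded in $C^\beta$. This gives (3).

\medskip
\underline{Property (2).} Let $q_0=\frac{2d}{2\alpha-1}$ and let $q$ be close to $q_0$. Interpolating in Theorem~\ref{th:app}(1),
\[
\|z_j\|_{W^{\alpha,q}}\le Cr_j^{-a}\Big(\frac{r_j}{r_j+t}\Big)^{b},\qquad a=\alpha(1+\eps)-\frac dq,\quad b=(d-1)\Big(\frac12-\frac1q\Big).
\]
For $q=q_0$ and $\eps=0$ we have $a=\frac12<b$, because $d\ge3$ and $\alpha<\frac54$. So for small $\eta$ and $q$ close to $q_0$, we get $\|z_\app\|_{W^{\alpha,q}}\le Ct^{-a}$ with $a<1/p$.

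The same conditions give $\alpha<\frac2{q_0}\cdot\frac d2+(1-\frac2{q_0})$. Hence $H^{s_0}\cap C^\beta\subset W^{\alpha,q}$ for small $\eta$, and $w^\sigma$ is bounded in that space. By Moser's inequality, $D^\alpha\vec u\in L^p_tL^q_x$ for all $q$ near $q_0$. As $L^{q_1}\cap L^{q_2}\subset L^{(q_0,2)}$ for $q_1<q_0<q_2$, this proves \eqref{eq:class}.
\end{proof}

\section{The borderline case: Proof of Proposition~\ref{pr:uniq}}\label{s:uniq}
Let $\vec w=\vec u-\vec v$ and $\vec m=\vec u+\vec v$. Then $\langle\vec w,\vec m\rangle=0$ and $|\vec w|^2+|\vec m|^2=4$. A prime denotes evaluation at $y$ instead of $x$. Since $2\partial_t\vec w=\vec m\wedge D\vec w+\vec w\wedge D\vec m$,
\[
\frac d{dt}\|\vec w\|_{L^2}^2=\int\langle D\vec w,\vec w\wedge\vec m\rangle=\frac12\iint K(x-y)\det(\vec w,\vec w',\vec m-\vec m')\,dx\,dy .
\]
We claim that
\[
|\det(\vec w,\vec w',\vec m-\vec m')|\aleq\big(|\vec w|^2+|\vec w'|^2\big)\big(|\vec w-\vec w'|^2+|\vec m-\vec m'|^2\big).
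\]
If $|\vec w|\ge1$, replace $\vec w'$ by $\vec w'-\vec w$ in the determinant. Otherwise $|\vec m|\ge1$, and we take $\vec m/|\vec m|$ as third coordinate axis. Then
\begin{gather*}
w_3=0,\qquad|w_3'|\le|\vec w'||\vec m-\vec m'|,\\
|m_3-m_3'|\le(|\vec w|+|\vec w'|)|\vec w-\vec w'|+|\vec m-\vec m'|^2 .
\end{gather*}
The claim follows by expanding along the third row and using $|\vec w\wedge\vec w'|\le|\vec w|\min\{|\vec w'|,|\vec w-\vec w'|\}$.

As $\int K(x-y)|\vec u-\vec u'|^2dy=2\langle\vec u,D\vec u\rangle(x)$, we obtain
\[
\frac d{dt}\|\vec w\|_{L^2}^2\aleq\big(\|\langle\vec u,D\vec u\rangle\|_{L^\infty}+\|\langle\vec v,D\vec v\rangle\|_{L^\infty}\big)\|\vec w\|_{L^2}^2 .
\]
Gr\"onwall's lemma gives $\vec w=0$. The last assertion follows from Sobolev embedding and the estimate $\|H(a,b)\|_{L^\infty}\aleq\|Da\|_{L^{(2d,2)}}\|Db\|_{L^{(2d,2)}}$ of \cite[Section 2.3]{ERS22}.\qed

\begin{thebibliography}{99}
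\bibitem{ABC22} D. Albritton, E. Bru\'e, M. Colombo, Non-uniqueness of Leray solutions of the forced Navier--Stokes equations, Ann. of Math. 196 (2022).
\bibitem{Ali01} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).
\bibitem{Cal65} A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. USA 53 (1965).
\bibitem{Chr05} M. Christ, Nonuniqueness of weak solutions of the nonlinear Schr\"odinger equation, arXiv:math/0503366.
\bibitem{CP25} M. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, preprint (2025).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, Invent. Math. 181 (2010).
\bibitem{Cor90} J.-M. Coron, Nonuniqueness for the heat flow of harmonic maps, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
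\bibitem{Dug25} A. Dughayshim, On well-posedness of the $s$-Schr\"odinger maps in the subcritical regime, arXiv:2512.18170.
\bibitem{ERS22} E. Eyeson, S. Reyes Farina, A. Schikorra, On uniqueness for half-wave maps in dimension $d\ge3$, arXiv preprint (2022).
\bibitem{GL26} P. G\'erard, E. Lenzmann, The half-wave maps equation on $\mathbb T$: global well-posedness in $H^{1/2}$ and almost periodicity, arXiv:2602.20895.
\bibitem{Gre00} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
\bibitem{HQSZ26} T. Y. Hou, X. Qin, P. Song, W. Zhang, A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations, arXiv:2611.06117.
\bibitem{JS15} H. Jia, V. \v Sver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, J. Funct. Anal. 268 (2015).
\bibitem{JMR95} J.-L. Joly, G. M\'etivier, J. Rauch, Coherent and focusing multidimensional nonlinear geometric optics, Ann. Sci. \'Ecole Norm. Sup. 28 (1995).
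\bibitem{KK21} A. Kiesenhofer, J. Krieger, Small data global regularity for half-wave maps in $n=4$ dimensions, arXiv:1904.12709.
\bibitem{Kla85} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, Comm. Pure Appl. Math. 38 (1985).
\bibitem{KS18} J. Krieger, Y. Sire, Small data global regularity for half-wave maps, Anal. PDE 11 (2018).
\bibitem{LS18} E. Lenzmann, A. Schikorra, On energy-critical half-wave maps into $\S^2$, Invent. Math. 213 (2018).
\bibitem{Liu21} Y. Liu, Global well-posedness for half-wave maps with $S^2$ and $\mathbb H^2$ targets for small smooth initial data, arXiv:2109.13657.
\bibitem{Mar24} K. Marsden, Global solutions to the 3D half-wave maps equation with angular regularity, arXiv:2403.14567.
\bibitem{QZ26} P. Qu, M. Zhang, Sharp non-uniqueness of weak solutions to the semilinear wave equation, arXiv:2609.15442.
\bibitem{RFS24} S. Reyes Farina, A. Schikorra, On wave systems with antisymmetric potential in dimension $d\ge4$ and well-posedness for (half-)wave maps, arXiv:2404.19421.
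\bibitem{SS02} J. Shatah, M. Struwe, The Cauchy problem for wave maps, Int. Math. Res. Not. (2002).
\bibitem{ST94} J. Shatah, A. S. Tahvildar-Zadeh, On the Cauchy problem for equivariant wave maps, Comm. Pure Appl. Math. 47 (1994).
\bibitem{TT26} F. Tang, S.-F. Tian, Sharp well-posedness and soliton resolution for the half-wave maps equation in $H^{1/2}_\bullet$, arXiv:2610.36676.
\bibitem{Tay81} M. Taylor, Pseudodifferential Operators, Princeton University Press, 1981.
\bibitem{Vis18} M. Vishik, Instability and non-uniqueness in the Cauchy problem for the Euler equations of an ideal incompressible fluid, I and II, preprints (2018).
\bibitem{Wid13} K. Widmayer, Non-uniqueness of weak solutions to the wave map problem, arXiv:1310.4419.
\end{thebibliography}
\end{document}
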